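\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sfr}{\!\smallfrown\!}
\newcommand{\tp}{\tau_p}

\begin{document}

\title{On Borel structures in $\sigma$-fragmentable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 46E15, 54C35, 54H05}
\keywords{weak topology, $C(K)$, Borel structure, $\sigma$-fragmentability,
descriptive Banach space, \v{C}ech-analytic space}

\begin{abstract}
Jayne, Namioka and Rogers proved that a Banach space which is \v{C}ech-analytic
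in its weak topology is $\sigma$-fragmentable. We construct, in ZFC, a scattered
compact space $K$ for which $C(K)$ is $\sigma$-fragmentable but is not weakly
\v{C}ech-analytic, and has a norm closed subset that is not weakly Borel. In
particular, a $\sigma$-fragmentable Banach space need not be descriptive.

We also prove that a scattered subspace of $C_p(K)$, with $K$ compact, is
$\sigma$-discrete if it is \v{C}ech-analytic, but not in general. For scattered
$K$, the space $C(K)$ is descriptive exactly when it is weakly \v{C}ech-analytic.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X$ be a real Banach space and let $\tau$ be its weak topology or, when
$X=C(K)$ with $K$ compact, the pointwise topology $\tp$. The space $(X,\tau)$ is
\emph{$\sigma$-fragmented} if, for each $\eps>0$, one can write $X=\bigcup_nX_n$
so that every nonempty subset of every $X_n$ has a nonempty relatively
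$\tau$-open subset of norm diameter at most $\eps$. It is \emph{descriptive} if
the sets $X_n$ can be chosen so that every point of $X_n$ has a relative
$\tau$-neighborhood in $X_n$ of diameter at most $\eps$. When no topology is
named, the weak one is meant.

There is a well-known chain of properties of $X$, each implying the next:
\begin{itemize}
\item[(K)] $X$ has an equivalent Kadec norm;
\item[(D)] $X$ is descriptive;
\item[(B)] $X$ is a Borel subset of $(X^{**},weak^*)$;
\item[(A)] $(X,weak)$ is \v{C}ech-analytic;
\item[(F)] $X$ is $\sigma$-fragmentable, i.e.\ $(X,weak)$ is $\sigma$-fragmented.
\end{itemize}
Moreover, (D) implies that
\begin{equation}\label{borel}
Borel(X,weak)=Borel(X,norm).
\end{equation}
These facts can be found in Edgar \cite{Ed}, Hansell \cite{Han}, Jayne, Namioka
and Rogers \cite{JNR}, and Oncina \cite{On}. Talagrand \cite{Ta1} discovered that
\eqref{borel} fails for $C(\beta\omega)$, a space which fails (F) as well.

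The problem of whether (F) implies (D), or at least (A), goes back to \cite{Han}
and \cite{JNR}; see the lists of problems in \cite[Chapter 6]{MOTV} and
\cite{Or}. Hansell showed that (D) is the conjunction of (F) and hereditary weak
$\theta$-refinability of the weak topology. Dow, Junnila and Pelant \cite{DJP}
proved that this covering property can fail in function spaces, but their example
$C(\beta\omega_1)$ is not $\sigma$-fragmentable. Namioka and Pol \cite{NP}
characterized (F) by a weakening of \v{C}ech-analyticity, and Haydon \cite{Hay}
proved that all five properties are equivalent for spaces of continuous functions
on trees.

A closely related question, which originates with Haydon, asks whether every
scattered subspace of $(C(K),\tp)$ is $\sigma$-discrete. Avil\'es and Guerrero
S\'anchez \cite{AG} answered it positively for certain locally compact and
locally countable subspaces, when $K$ has weight at most $\omega_1$.

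We answer these questions in the negative. Theorem \ref{main} provides a
scattered compact space $\KK$ such that $C(\KK)$ has property (F), also for the
pointwise topology, while (A) and \eqref{borel} fail. The failure is witnessed by
a scattered, non-$\sigma$-discrete family of characteristic functions.

The method comes from Marciszewski and Plebanek \cite[Sections 3 and 4]{MPl}, who
developed ideas of Burke, Marciszewski and Pol. To show that countably many
pointwise Borel sets cannot separate the functions on $\omega^*$, they strengthen
a side condition countably many times, each time taking care of the finitely many
points that determine a neighborhood. They then pass to a limit condition, which
still leaves part of the function free. Their argument takes place in a Baire
space mapped into $C(K)$, and $\sigma$-fragmentability rules out such a
construction. We keep the side conditions, but we meet the open sets
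independently of one another, on disjoint blocks. This allows the blocks to carry
a well-founded rank, which yields (F). The use of disjoint blocks is borrowed from
Talagrand's example of a non-Radon weak topology \cite[Chapter 16]{Ta2}. We make
the blocks almost disjoint by having each of them record its predecessors, as in
Shelah's black box arguments.

Section \ref{s5} shows that the failure of (A) could not have been avoided: for
$X=C(K)$ with $K$ scattered, properties (D), (B) and (A) are equivalent.

\section{Integer-valued functions on scattered compacta}\label{s2}

All spaces are Tychonoff. A space is \emph{scattered} if each of its nonempty
subsets has a relatively isolated point. It is \emph{$\sigma$-scattered}
(\emph{$\sigma$-discrete}) if it is a countable union of scattered (discrete)
subspaces. We write $C_p(K,\ZZ)$ for the space of continuous integer-valued
functions on $K$ with the topology $\tp$.

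A space is \emph{\v{C}ech-analytic} if it is obtained by the Souslin operation
from Borel subsets of one of its compactifications. It then has such a
representation in every compact space containing it, see \cite{JNR, Han}. This
property passes to closed subspaces, and all \v{C}ech-complete spaces have it.

If $K$ is compact and scattered, then every Radon measure on $K$ is purely atomic
and every $f\in C(K)$ has countable range \cite{Ru}. In particular, the weak and
the pointwise topology agree on bounded subsets of $C(K)$.

The following rounding argument is standard.

\begin{lem}\label{round}
Let $K$ be a scattered compact space. If $C_p(K,\ZZ)$ is $\sigma$-scattered, then
$(C(K),\tp)$ is $\sigma$-fragmented. If $C_p(K,\ZZ)$ is $\sigma$-discrete, then
$(C(K),\tp)$ is descriptive.
\end{lem}

\begin{proof}
Fix $\eps>0$. For a rational number $a$ put
\[C_a=\{f\in C(K): f(K)\cap(a+\eps\ZZ)=\emptyset\}.\]
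For every $f$ the set $f(K)+\eps\ZZ$ is closed and countable, so it misses some
rational. Hence the sets $C_a$ cover $C(K)$. The formula
$R_af=\lfloor (f-a)/\eps\rfloor$ defines a $\tp$-continuous map
$R_a:C_a\to C_p(K,\ZZ)$ whose fibers have diameter at most $\eps$.

Let $S\sub C_p(K,\ZZ)$ be scattered and let $\emptyset\neq E\sub R_a^{-1}(S)$. If
$g$ is an isolated point of $R_a(E)$, then $E\cap R_a^{-1}(g)$ is a nonempty
relatively open subset of $E$ of diameter at most $\eps$. If $S$ is discrete,
then all fibers over $S$ are relatively open in $R_a^{-1}(S)$. Both assertions
follow.
\end{proof}

Recall that $K$ is \emph{left-separated} if it has a well-ordering in which every
set $\{y:y\ge z\}$ is open.

\begin{prp}\label{left}
If $K$ is a scattered left-separated compact space, then $C_p(K,\ZZ)$ is
$\sigma$-scattered. Consequently, $(C(K),\tp)$ is $\sigma$-fragmented.
\end{prp}

\begin{proof}
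The space $K$ is zero-dimensional. For each $z\in K$ choose a clopen neighborhood
$V_z\sub\{y:y\ge z\}$ of $z$ in which all other points have smaller
Cantor--Bendixson rank than $z$.

Every $g\in C_p(K,\ZZ)$ is an integer combination of the functions $\chi_{V_z}$.
Indeed, if $g\ne0$, the compact set $\{g\neq0\}$ has finitely many points
$x_1,\dots,x_k$ of largest rank. Subtracting $\sum_ig(x_i)\chi_{V_{x_i}}$ from
$g$ either gives $0$ or lowers this largest rank, so the process terminates. Fix,
for each $g$, a representation
\[g=\sum_{i=1}^nc_i\chi_{V_{z_i}},\qquad z_1<\dots<z_n,\quad c_i\in\ZZ\sm\{0\},\]
and let $S_n$ be the set of functions whose representation has $n$ terms.

Given a nonempty $E\sub S_n$, pick $g\in E$ for which $(z_1,\dots,z_n)$ is
lexicographically least. Suppose that $g'=\sum_ic_i'\chi_{V_{z_i'}}\in E$ agrees
with $g$ at $z_1,\dots,z_n$. We check by induction on $i$ that $z_i'=z_i$ and
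$c_i'=c_i$. If this holds below $i$, then $z_i'\ge z_i$ by minimality, and
evaluation at $z_i$ gives
\[c_i=\sum_{j\ge i}c_j'\chi_{V_{z_j'}}(z_i).\]
The right-hand side is $0$ if $z_i'>z_i$, and it is $c_i'$ if $z_i'=z_i$. Since
$c_i\ne0$, the inductive step is complete. Thus $g'=g$, so $g$ is isolated in
$E$, and $S_n$ is scattered. The last assertion follows from Lemma \ref{round}.
\end{proof}

\section{The space $\KK$}\label{s3}

Let $H$ be the set of hereditarily countable sets, so that $|H|=\mathfrak c$. Let
$T\sub H$ be the set of all sequences of elements of $H$ whose length is a
countable ordinal. We write $t\prec t'$ if $t'$ extends $t$, allowing equality,
and $t\sfr h$ for the sequence $t$ followed by the single term $h$.

By recursion on set-theoretic rank we define a set $Y\sub H$ of triples
$z=(t,\alpha,s)$; the first two entries of $z$ are denoted by $t(z)$ and
$\alpha(z)$. A triple belongs to $Y$ if $t\in T$, $\alpha<\omega_1$, and
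$s=(y_n)_{n<l}$ is a sequence of elements of $Y$, of length $l\le\omega$, such
that
\begin{equation}\label{def}
\alpha(y_n)>\alpha\quad\text{and}\quad t\sfr(\alpha,s|n)\prec t(y_n)
\qquad\text{for all } n<l.
\end{equation}
In particular, $(t,\alpha,\emptyset)\in Y$ for all $t$ and $\alpha$, so
$|Y|=\mathfrak c$. By the same recursion we put
\[A_z=\{z\}\cup\bigcup_{n<l}A_{y_n},\]
and we call $A_{y_n}$ the \emph{$n$-th block} of $z$.

An induction shows that $A_z$ is countable and that $A_y\sub A_z$ whenever
$y\in A_z$. It also shows that every $y$ in the $n$-th block of $z=(t,\alpha,s)$
has smaller set-theoretic rank than $z$ and satisfies
\begin{equation}\label{block}
\alpha(y)>\alpha\quad\text{and}\quad t\sfr(\alpha,s|n)\prec t(y).
\end{equation}
Hence the blocks of $z$ are pairwise disjoint and do not contain $z$. Moreover,
$z$ is the unique point of $A_z$ at which $\alpha(\cdot)$ is smallest, so the map
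$z\mapsto A_z$ is injective.

\begin{lem}\label{ad}
If $z,z'\in Y$ and $z\notin A_{z'}$, then $A_{z'}$ meets only finitely many
blocks of $z$.
\end{lem}

\begin{proof}
We use induction on the set-theoretic rank of $z'$. Write $z=(t,\alpha,s)$ and
$z'=(t',\alpha',s')$. All four cases below rely on \eqref{block}.

If $t$ and $t'$ are incomparable, then $A_z\cap A_{z'}=\emptyset$.

If $t'$ properly extends $t$, then $A_{z'}$ meets at most one block of $z$,
namely the one indicated by the term of $t'$ that follows $t$.

If $t=t'$, then $z'$ lies in no block of $z$. The $m$-th block of $z'$ can meet
the $n$-th block of $z$ only if $(\alpha',s'|m)=(\alpha,s|n)$. If this happened
for infinitely many $n$, we would have $z=z'$, contrary to the assumption.

If $t$ properly extends $t'$, then $z'\notin A_z$ and at most one block $A_y$ of
$z'$ meets $A_z$. As $z\notin A_y$, the inductive hypothesis applies to $y$.
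\end{proof}

Declare a set $V\sub Y$ to be open if, for each $z\in V$, it contains all but
finitely many blocks of $z$. This defines a topology on $Y$.

Each $A_z$ is open, and it is closed by Lemma \ref{ad}. It is also compact, by
induction, since a neighborhood of $z$ contains all but finitely many of its
blocks. If $z\neq z'$ and $\alpha(z)\le\alpha(z')$, then the clopen set $A_{z'}$
contains $z'$ and omits $z$. So $Y$ is a locally compact Hausdorff space, and we
let
\[\KK=Y\cup\{\infty\}\]
be its one-point compactification.

\begin{prp}\label{K}
The space $\KK$ is scattered and left-separated.
\end{prp}

\begin{proof}
Let $\emptyset\ne E\sub Y$. If $z\in E$ has the least set-theoretic rank, then
$A_z\cap E=\{z\}$. Hence $Y$ is scattered, and so is $\KK$.

Well-order $\KK$ so that $\infty$ comes first and $y<z$ whenever
$\alpha(y)<\alpha(z)$. By \eqref{block}, a final segment which contains $y\in Y$
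contains $A_y$. Therefore all final segments are open.
\end{proof}

\section{$Borel(C(\KK),weak)$ and $Borel(C(\KK),norm)$ are different}\label{s4}

We identify subsets of $Y$ with their characteristic functions. Thus they are
points of the Cantor cube $2^Y$, and also functions on $\KK$ vanishing at
$\infty$. The continuous ones are precisely the compact open subsets of $Y$.

The side conditions are pairs $p=(t,\alpha)\in T\times\omega_1$. We write
$(t,\alpha)\le(t',\alpha')$ if $t\prec t'$ and $\alpha\le\alpha'$. Every
increasing sequence of conditions has an upper bound. For $p=(t,\alpha)$ put
\[Y_p=\{y\in Y: t\prec t(y),\ \alpha(y)\ge\alpha\}.\]
These sets are nonempty, $Y_q\sub Y_p$ for $q\ge p$, and $A_y\sub Y_p$ for
$y\in Y_p$.

Let $U\sub 2^Y$ be open and let $q$ be a condition. We say that
\begin{itemize}
\item[--] $q$ \emph{rejects} $U$ if $A_y\notin U$ for all $y\in Y_q$;
\item[--] $q$ \emph{accepts} $U$ if for every $r\ge q$ there is $y\in Y_r$ such
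that $U$ contains every set $B$ with
\[A_y\sub B\sub A_y\cup(Y_q\sm Y_r).\]
\end{itemize}
Both properties pass from $q$ to all larger conditions.

\begin{lem}\label{decide}
For every open set $U\sub2^Y$ and every condition $p$, some $q\ge p$ accepts or
rejects $U$.
\end{lem}

\begin{proof}
Assume that no $q\ge p$ rejects $U$. Then for every $q\ge p$ there is a pair
$(y,F)$, with $y\in Y_q$ and $F\sub Y$ finite, such that
\[\{B\sub Y: B\cap F=A_y\cap F\}\sub U.\]
Let $m(q)\in\omega$ be the least value of $|F\sm Y_q|$ over all such pairs. If
$r\ge q$, a pair for $r$ is also a pair for $q$, and $F\sm Y_q\sub F\sm Y_r$.
Hence $m(q)\le m(r)$.

There is $q\ge p$ such that $m(r)=m(q)$ for all $r\ge q$. Otherwise $m$ would be
strictly increasing along some increasing sequence of conditions, and it could
not be finite at an upper bound of that sequence.

Given $r\ge q$, take a pair $(y,F)$ realizing $m(r)$. Then
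\[m(q)\le|F\sm Y_q|\le|F\sm Y_r|=m(q),\]
so $F$ is disjoint from $Y_q\sm Y_r$. Every $B$ with
$A_y\sub B\sub A_y\cup(Y_q\sm Y_r)$ therefore agrees with $A_y$ on $F$, and
belongs to $U$. Thus $q$ accepts $U$.
\end{proof}

\begin{lem}\label{generic}
Let $(U_n)_{n\in\omega}$ be a sequence of open subsets of $2^Y$. There are
$\alpha<\omega_1$ and $I\sub\omega$ with the following property. For every
countable ordinal $\beta\ge\alpha$ there is $z\in Y$, with $\alpha(z)=\beta$ and
with infinitely many blocks, such that
\[\{n:A_z\in U_n\}=\{n:A_z\sm\{z\}\in U_n\}=I.\]
\end{lem}

\begin{proof}
Apply Lemma \ref{decide} successively to $U_0,U_1,\dots$ and take an upper bound
of the resulting conditions. This gives $q=(t,\alpha)$ which accepts or rejects
each $U_n$. Let $I$ be the set of those $n$ for which $q$ accepts $U_n$.

Fix $\beta\ge\alpha$. We choose $s=(y_n)_{n\in\omega}$ inductively. Once $s|n$ is
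known, put
\[r_n=\big(t\sfr(\beta,s|n),\ \beta+1\big)\ge q.\]
If $n\in I$, let $y_n\in Y_{r_n}$ be the point provided for $r=r_n$ by the fact
that $q$ accepts $U_n$. If $n\notin I$, let $y_n$ be any point of $Y_{r_n}$. By
\eqref{def}, the triple $z=(t,\beta,s)$ belongs to $Y$, and clearly $z\in Y_q$.

Let $n\in I$. By \eqref{block}, neither $z$ nor any point of a block other than
$A_{y_n}$ belongs to $Y_{r_n}$. Hence
\[A_{y_n}\sub A_z\sm\{z\}\sub A_z\sub A_{y_n}\cup(Y_q\sm Y_{r_n}),\]
so both $A_z$ and $A_z\sm\{z\}$ are in $U_n$.

Let $n\notin I$. Then $q$ rejects $U_n$, so $A_z\notin U_n$. The points
$z_k=(t,\beta,s|k)$, $k\in\omega$, are distinct elements of $Y_q$. The sets
\[A_{z_k}=\{z_k\}\cup\bigcup_{i<k}A_{y_i}\]
therefore lie outside $U_n$ and converge in $2^Y$ to $A_z\sm\{z\}$. Since $U_n$
is open, $A_z\sm\{z\}\notin U_n$.
\end{proof}

\begin{thm}\label{main}
The scattered compact space $\KK$, of cardinality $\mathfrak c$, has the
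following properties.
\begin{itemize}
\item[(i)] $C(\KK)$ is $\sigma$-fragmented in the pointwise topology, and hence
in the weak topology.
\item[(ii)] $Borel(C(\KK),weak)\neq Borel(C(\KK),norm)$.
\item[(iii)] $(C(\KK),weak)$ is not \v{C}ech-analytic. In particular, $C(\KK)$ is
not $weak^*$ Borel in its bidual.
\item[(iv)] The set $\mathcal A=\{A_z:z\in Y\}\sub C(\KK)$ is scattered but not
$\sigma$-discrete, in the pointwise and in the weak topology. In particular,
$C(\KK)$ is not descriptive.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{left} and \ref{K}.

Call a set $E\sub2^Y$ \emph{countably determined} if there is a sequence $(U_n)$
of open sets such that membership of $B$ in $E$ depends only on
$\{n:B\in U_n\}$. Such sets form a $\sigma$-algebra which contains the open sets
and is closed under the Souslin operation. Recall also that on the set
$\mathcal J\sub C(\KK)$ of all compact open subsets of $Y$, the weak topology,
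the pointwise topology and the topology inherited from $2^Y$ coincide.

(ii) The set
\[\mathcal A_0=\{A_z:\alpha(z)\text{ is an even ordinal}\}\]
is norm closed, since its elements are at mutual distance $1$. Suppose that it is
Borel in $\mathcal A$. Then $\mathcal A_0=E\cap\mathcal A$ for a Borel set
$E\sub2^Y$. Apply Lemma \ref{generic} to a sequence of open sets determining $E$,
once with an even $\beta$ and once with an odd one. We obtain a point of
$\mathcal A_0$ and a point of $\mathcal A\sm\mathcal A_0$ which are both in $E$
or both outside $E$, a contradiction. So $\mathcal A_0$ is not Borel in
$\mathcal A$, and hence it is not weakly Borel in $C(\KK)$.

(iii) The set $\mathcal J$ is weakly closed in $C(\KK)$. If $C(\KK)$ were weakly
\v{C}ech-analytic, then $\mathcal J$ would be obtained by the Souslin operation
from Borel subsets of $2^Y$, and so would be countably determined. Lemma
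\ref{generic} would then give a point $z$ with infinitely many blocks such that
$A_z\sm\{z\}\in\mathcal J$, because $A_z\in\mathcal J$. But $A_z\sm\{z\}$ is a
union of infinitely many disjoint nonempty open sets, so it is not compact.

(iv) Given a nonempty subset of $\mathcal A$, choose an element $A_z$ of it with
$\alpha(z)$ least. If $z\in A_y$ and $y\neq z$, then $\alpha(y)<\alpha(z)$. Hence
the neighborhood $\{B:z\in B\}$ isolates $A_z$ in the given subset, and
$\mathcal A$ is scattered.

A discrete subspace is open in its closure, so every subset of a
$\sigma$-discrete space is Borel. As $\mathcal A_0$ is not Borel in $\mathcal A$,
the space $\mathcal A$ is not $\sigma$-discrete. Finally, if $C(\KK)$ were
descriptive, a decomposition $(X_n)$ for $\eps=1/2$ would cover $\mathcal A$ by
the discrete sets $\mathcal A\cap X_n$.
\end{proof}

\begin{rem}
Since $\KK$ is scattered, $C(\KK)$ is an Asplund space. By Propositions
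\ref{left} and \ref{K} and Theorem \ref{main}(iv), the whole space of continuous
$\{0,1\}$-valued functions on $\KK$ is $\sigma$-scattered and not
$\sigma$-discrete in the pointwise topology.
\end{rem}

\section{On \v{C}ech-analytic sets in $(C(K),\tp)$}\label{s5}

In this section $K$ is an arbitrary compact space.

\begin{thm}\label{cech}
Let $Z\sub C(K)$ be $\sigma$-scattered in the norm topology. If $(Z,\tp)$ is
\v{C}ech-analytic, then $(Z,\tp)$ is $\sigma$-discrete.
\end{thm}

A $\tp$-scattered set is norm scattered. So the theorem applies, in particular,
to all locally compact and all \v{C}ech-complete scattered subspaces of
$(C(K),\tp)$, with no restriction on their height or on the weight of $K$. It
also has the following consequence.

\begin{cor}\label{equiv}
For a scattered compact space $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $C(K)$ is descriptive;
\item[(ii)] $C(K)$ is $weak^*$ Borel in its bidual;
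\item[(iii)] $(C(K),weak)$ is \v{C}ech-analytic;
\item[(iv)] $C_p(K,\ZZ)$ is $\sigma$-discrete.
\end{itemize}
\end{cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold in every Banach
space, and (iv)$\Rightarrow$(i) follows from Lemma \ref{round}. Assume (iii). For
each $m$, the integer-valued functions of norm at most $m$ form a weakly closed,
norm discrete set on which the weak and the pointwise topology agree. By Theorem
\ref{cech}, each of these sets is $\sigma$-discrete.
\end{proof}

To prove Theorem \ref{cech}, we fix some notation. Write $Z=\bigcup_kZ_k$ with
each $Z_k$ norm scattered. We regard $(Z,\tp)$ as a subspace of the compact space
$L=[-\infty,\infty]^K$.

Every Borel subset of $L$ is obtained by the Souslin operation from sets of the
form $F\cap G$, with $F$ closed and $G$ open, and this operation is idempotent.
Hence
\[Z=\bigcup_{\sigma\in\omega^\omega}Z(\sigma),\qquad
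Z(\sigma)=\bigcap_n(F_{\sigma|n}\cap G_{\sigma|n}),\]
where the sets $F_s\sub L$ are closed and the sets $G_s\sub L$ are open. We may
assume that $G_{s'}\sub G_s$ for $s\prec s'$.

Let $\theta$ be a sufficiently large regular cardinal. By a \emph{model} we mean
an elementary submodel of $H(\theta)$, equipped with a fixed well-ordering, which
contains $K$, $Z$, $L$ and the families $(Z_k)$, $(F_s)$, $(G_s)$ as elements.
The union of a nonempty directed family of models is a model. We need the
following form of Davies' decomposition, due to Milovich \cite{Mi}; see also
\cite{SS}.

\begin{prp}\label{davies}
Let $(M_\alpha)_{\alpha<\lambda}$ be countable models such that
$(M_\beta)_{\beta<\alpha}\in M_\alpha$ for every $\alpha<\lambda$. Then each
family $\{M_\beta:\beta<\alpha\}$ is the union of finitely many subfamilies
directed by inclusion. In particular, $\bigcup_{\beta<\alpha}M_\beta$ is a finite
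union of models.
\end{prp}

\begin{lem}\label{closed}
For every model $N$, the set $Z\cap N$ is $\tp$-closed in $Z$.
\end{lem}

\begin{proof}
Let $y\in Z_k$ lie in the $\tp$-closure of $Z\cap N$. If two points of $K$ are
not separated by $Z\cap N$, then they are not separated by $y$. By the
Stone--Weierstrass theorem, $y$ is a uniform limit of polynomials, with rational
coefficients, in elements of $Z\cap N$. These polynomials belong to $N$.

Choose a rational $\delta>0$ such that all other points of $Z_k$ within distance
$2\delta$ of $y$ have smaller Cantor--Bendixson rank in $(Z_k,norm)$ than $y$.
Take $h\in C(K)\cap N$ with $\|y-h\|<\delta$. Then $y$ is the unique point of
largest rank in $\{g\in Z_k:\|g-h\|<\delta\}$. It is thus definable from elements
of $N$, and so $y\in N$.
\end{proof}

\begin{lem}\label{proj}
Let $N$ be a model, let $w\in Z(\sigma)$, and let $\mathcal C$ be the family of
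closed subsets of $L$ which belong to $N$ and contain $w$. Then at least one of
the following holds:
\begin{itemize}
\item[(a)] for some $n$, no member of $\mathcal C$ is contained in
$G_{\sigma|n}$;
\item[(b)] there is a point $w'\in Z(\sigma)\cap N\cap\bigcap\mathcal C$.
\end{itemize}
\end{lem}

\begin{proof}
The family $\mathcal C$ is closed under finite intersections. Each of its members
meets $Z$, and so meets $Z\cap N$ by elementarity. By compactness, there is
$w'\in\bigcap\mathcal C$ in the closure of $Z\cap N$ in $L$. All the sets
$F_{\sigma|n}$ belong to $\mathcal C$, so they contain $w'$. If (a) fails, then
all the sets $G_{\sigma|n}$ contain $w'$ too. In that case
$w'\in Z(\sigma)\sub Z$, and $w'\in N$ by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cech}]
Choose recursively models $M_\alpha$, $\alpha<|Z|$, as in Proposition
\ref{davies}, whose union contains $Z$. The \emph{stage} of $y\in Z$ is the least
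$\alpha$ with $y\in M_\alpha$. Well-order $Z$ by stages, arranging the points of
each stage in type at most $\omega$. For each $y\in Z$ fix $\sigma_y$ with
$y\in Z(\sigma_y)$.

For $y$ of stage $\alpha$ we shall choose a finite sequence $s(y)\prec\sigma_y$
and a closed neighborhood $U_y\in M_\alpha$ of $y$ in $L$ such that
\begin{itemize}
\item[(1)] $U_y\sub G_{s(y)}$;
\item[(2)] $z\notin U_y$ for all $z<y$;
\item[(3)] $s(y)\neq s(z)$ whenever $z<y$ and $y\in U_z$.
\end{itemize}
Along with this construction we prove, by induction on $w\in Z$, that the set
\[S(w,\sigma)=\{s(z): z<w,\ w\in U_z,\ s(z)\prec\sigma\}\]
is finite for every $\sigma$ with $w\in Z(\sigma)$.

Suppose that all this has been done below a point $w$ of stage $\alpha$, and let
$w\in Z(\sigma)$. Write $\bigcup_{\beta<\alpha}M_\beta=N_1\cup\dots\cup N_j$,
where the $N_i$ are models. Only finitely many $z<w$ have stage $\alpha$. For any
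other $z<w$, the set $U_z$ belongs to some $N_i$. It is therefore enough to fix
$i$ and to consider those $z<w$ for which
\[w\in U_z,\qquad U_z\in N_i,\qquad s(z)\prec\sigma.\]

Apply Lemma \ref{proj} to $N_i$. In case (a), condition (1) shows that each such
$s(z)$ has length less than $n$, which leaves finitely many possibilities. In
case (b), the point $w'$ has stage less than $\alpha$, and it lies in $U_z$ for
each such $z$. By (2) we have $z\le w'$, so $s(z)$ belongs to
$S(w',\sigma)\cup\{s(w')\}$. This set is finite by the inductive hypothesis.
Hence $S(w,\sigma)$ is finite.

Now choose $s(w)\prec\sigma_w$ outside $S(w,\sigma_w)$; this secures (3). The set
$\{z\in Z:z<w\}$ is the union of $Z\cap\bigcup_{\beta<\alpha}M_\beta$ and a
finite subset of $M_\alpha$. It therefore belongs to $M_\alpha$, and it is closed
in $Z$ by Lemma \ref{closed}. As $w$ and $G_{s(w)}$ also belong to $M_\alpha$,
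elementarity provides a closed neighborhood $U_w\in M_\alpha$ of $w$ satisfying
(1) and (2). This completes the construction.

If $z<y$ and $s(z)=s(y)$, then $z\notin U_y$ by (2), and $y\notin U_z$ by (3).
Thus each of the countably many sets $\{y\in Z:s(y)=s\}$ is discrete.
\end{proof}

\begin{rem}
For $X=C(K)$ with $K$ scattered, Theorem \ref{main} and Corollary \ref{equiv}
give
\[\text{(D)}\iff\text{(B)}\iff\text{(A)}\ \Longrightarrow\ \text{(F)},\]
and the last implication cannot be reversed. Our arguments do not decide whether
(A) implies (D) for all Banach spaces.
\end{rem}

\end{document}
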